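\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the extremal theorem for graphs\\ without cycles of length 1 modulo 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s asked how many edges an $n$-vertex graph can have if none of its cycles has length $\ell$ modulo $k$. For $\ell=1$ and $k=3$, Bai, Li, Pan and Zhang showed by a long case analysis that the answer is $15q+\lfloor 3r/2\rfloor$, where $n-1=9q+r$ and $0\leqslant r\leqslant 8$. We give a short, self-contained proof of their theorem. It colours a shortest cycle of length divisible by 3 periodically and applies one counting lemma to the components outside this cycle. The same count yields the theorem of Dean, Kaneko, Ota and Toft on graphs of minimum degree 3, and with it the extremal graphs for $9\mid(n-1)$.
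\end{abstract}

\section{Introduction}

All graphs here are finite and simple, and undefined terms follow \cite{BM08}. A cycle whose length is congruent to $\ell$ modulo $k$ is called an $(\ell\bmod k)$-cycle.

Suppose that the residue class of $\ell$ modulo $k$ contains an even number. How dense can a graph without $(\ell\bmod k)$-cycles be? Bollob\'as \cite{B77} proved that its number of edges is at most linear in its order, as Burr and Erd\H{o}s \cite{Erd76} had conjectured. The best constant $c_{\ell,k}$ in this linear bound is now known for all $k\leqslant 4$. Chen and Saito \cite{CS94} obtained $c_{0,3}=2$, and $c_{2,3}=3$ is due to Dean et al.\ \cite{DKOT91} and to Saito \cite{Sai92}. For $c_{0,4}=\frac{19}{12}$ and $c_{2,4}=\frac52$, see Gy\H{o}ri et al.\ \cite{G+} and Gao et al.\ \cite{GLMX24}.

For $(1\bmod 3)$-cycles, the following minimum degree condition has long been known.

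\begin{theorem}[Dean et al.\ \cite{DKOT91}]\label{thm:dean}
The Petersen graph is the only $2$-connected graph of minimum degree at least $3$ without $(1\bmod 3)$-cycles.
\end{theorem}

The extremal problem was solved by Bai, Li, Pan and Zhang, whose results give $c_{1,3}=\frac53$.

\begin{theorem}[Bai et al.\ \cite{BLPZ}]\label{thm:main}
Write $n-1=9q+r$ with $0\leqslant r\leqslant 8$. Every $n$-vertex graph with more than $15q+\lfloor 3r/2\rfloor$ edges has a $(1\bmod 3)$-cycle.
\end{theorem}

\begin{theorem}[Bai et al.\ \cite{BLPZ}]\label{thm:blocks}
A graph on $n\geqslant 2$ vertices without $(1\bmod 3)$-cycles has at most $\frac53(n-1)$ edges. It has exactly this many if and only if it is connected and all its blocks are Petersen graphs.
\end{theorem}

The proof of Theorem \ref{thm:main} in \cite{BLPZ} treats separately the graphs with and without two disjoint cycles, and each part takes many cases. Later, Bai, Chu, Li, Park and Ryu \cite{BCLPR} found the extremal number and all extremal graphs in the class of 2-connected graphs.

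In this paper we give a short proof of Theorem \ref{thm:main} that assumes none of these results. We work with a single cycle $C$ of length divisible by 3, coloured $0,1,2,0,1,2,\ldots$. The colours of the ends of a path attached to $C$ almost determine its length modulo 3. Because of this, the rest of the graph splits into two-terminal pieces, in each of which all paths between the terminals have the same length modulo 3. A greedy ear decomposition shows that such pieces are sparse, and adding up the bounds proves the theorem. Theorems \ref{thm:dean} and \ref{thm:blocks} follow with a few more lines.

Several ingredients come from earlier work. The reduction to 2-connected graphs in which every vertex set meets many edges is that of \cite{BLPZ}, and Lemma \ref{lem:colour}(1) is close to the use of mod-diagonal pairs there. Lemma \ref{lem:rigid} is a counting counterpart of \cite[Lemma 5]{BLPZ}, with a different proof. The vertex ordering in that proof is an $st$-numbering in the sense of Lempel, Even and Cederbaum \cite{LEC67}. Graphs in which all paths between two given vertices have the same residue were studied algorithmically by Arkin, Papadimitriou and Yannakakis \cite{APY91}. The statement of Lemma \ref{lem:key} also follows from the finer theorem of \cite{BCLPR}; our contribution is its proof.

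Section \ref{sec:pre} fixes the notation and describes the paths attached to a $(0\bmod 3)$-cycle. Section \ref{sec:rigid} contains the counting lemma, and Section \ref{sec:proof} the proof of Theorem \ref{thm:main}. In Section \ref{sec:ext} we recall the extremal construction and deduce Theorems \ref{thm:dean} and \ref{thm:blocks}.

\section{Notations and preliminaries}\label{sec:pre}

All congruences are modulo 3. We write $n(G)$ and $e(G)$ for the numbers of vertices and edges of $G$, and $|P|$ for the length of a path or cycle $P$. The subpath of a path $P$ between $u$ and $v$ is $P[u,v]$. Components are identified with their vertex sets.

Let $U\subseteq V(G)$. We denote by $N(U)$ the set of vertices outside $U$ with a neighbour in $U$, and by $\rho(U)$ the number of edges with at least one end in $U$. The \emph{excess} of $U$ is
\[
\eps(U)=2\rho(U)-3|U|.
\]
For a set $X$ disjoint from $U$, let $d_X(z)$ be the number of neighbours of $z$ in $X$, and put
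\[
m_X(U)=\sum_{z\in U}\max\{d_X(z)-1,\,0\}.
\]
A path goes \emph{through} $U$ if it has length at least 2, its internal vertices lie in $U$, and its ends do not.

An \emph{ear} of a subgraph $F$ is a path of positive length whose ends lie in $F$ and whose edges and internal vertices do not. In a 2-connected graph, every proper subgraph $F$ with at least two vertices has an ear. Indeed, either $F$ is spanning and misses an edge, or a component of $G-F$ has two neighbours in $F$.

We always colour the vertices of a $(0\bmod 3)$-cycle $C$ by $0,1,2,0,1,2,\ldots$ in cyclic order. An ear of $C$ is \emph{monochromatic} if its ends have the same colour, which we then call the colour of the ear. Otherwise it is \emph{bichromatic}. Two ears \emph{cross} if their four ends are distinct and alternate on $C$.

\begin{lemma}\label{lem:colour}
Let $C$ be a $(0\bmod 3)$-cycle in a graph without $(1\bmod 3)$-cycles.\\
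\indent $(1)$ An ear $P$ of $C$ is bichromatic if and only if $|P|\equiv 1$.\\
\indent $(2)$ Two internally disjoint monochromatic ears $P,Q$ of $C$ satisfy $|P|\equiv|Q|\equiv 2$ if and only if they cross and have different colours.
\end{lemma}

\begin{proof}
(1) The two arcs of $C$ between the ends of $P$ have lengths congruent to $a$ and $-a$, where $a$ is the difference of the colours. Thus $|P|\pm a\not\equiv 1$. For $a\equiv 0$ this says that $|P|\not\equiv 1$, and for $a\not\equiv 0$ it says that $|P|\equiv 1$.

(2) Put $p=|P|+|Q|$. By (1), we have $|P|\equiv|Q|\equiv 2$ exactly when $p\equiv 1$. If $P$ and $Q$ do not cross, then they can replace two edge-disjoint arcs of $C$ whose lengths are divisible by 3. This gives a cycle of length congruent to $p$, so $p\not\equiv 1$. If they cross, then their ends cut $C$ into arcs of lengths congruent to $a,-a,a,-a$, where $a$ is the difference of their colours. Adding two opposite arcs to $P\cup Q$ gives a cycle, so $p\pm 2a\not\equiv 1$. Hence $p\equiv 1$ if and only if $a\not\equiv 0$.
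\end{proof}

\section{Paths of the same length modulo 3}\label{sec:rigid}

The following lemma supplies all the edge counts that we need.

\begin{lemma}\label{lem:rigid}
Let $H$ be a graph without $4$-cycles, and let $s,t$ be two vertices such that $H+st$ is $2$-connected. Suppose that all $(s,t)$-paths of $H$ have the same length modulo $3$, and let $d$ be their least length. Then
\[
2e(H)\leqslant 3(n(H)-2)+3-d.
\]
\end{lemma}

\begin{proof}
Let $H_0=P_0$ be a shortest $(s,t)$-path. As long as $H_{i-1}\neq H$, let $P_i$ be a shortest ear of $H_{i-1}$ in $H$, and put $H_i=H_{i-1}\cup P_i$. An ear exists because $H_{i-1}+st$ is a proper subgraph of $H+st$. The graph $H_0$ satisfies the inequality with equality. An ear of length $\ell$ adds $\ell$ edges and $\ell-1$ vertices, and $2\ell\leqslant 3(\ell-1)$ for $\ell\geqslant 3$. So it suffices to show that $|P_i|\geqslant 3$ for all $i\geqslant 1$.

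Order the vertices of $P_0$ from $s$ to $t$. When $P_i$ is added, insert its internal vertices immediately after its earlier end, so that $P_i$ is increasing. For each vertex $v$, at the moment it appears, we can then fix an increasing $(s,v)$-path $A_v$ and an increasing $(v,t)$-path $B_v$ in the current graph. If $R$ is an ear of some $H_i$ with ends $u<v$, then both $A_u\cup R\cup B_v$ and $A_v\cup B_v$ are $(s,t)$-paths. Therefore
\begin{equation}\label{eq:pot}
|R|\equiv|A_v|-|A_u|.
\end{equation}

Suppose that $Q=P_{i+1}$ is the first of $P_1,P_2,\ldots$ with length at most 2, and let $u,v$ be its ends.

Assume first that both $u$ and $v$ lie on $P_i$. Replace $P_i[u,v]$ by $Q$ in $P_i$. We obtain an $(s,t)$-path if $i=0$, and an ear of $H_{i-1}$ with the same ends as $P_i$ if $i\geqslant 1$. The choice of $P_i$ gives $|P_i[u,v]|\leqslant|Q|$, while the hypothesis or \eqref{eq:pot} gives $|P_i[u,v]|\equiv|Q|$. So the two paths have the same length, 1 or 2. This is impossible in a simple graph without 4-cycles.

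In the remaining case $i\geqslant 1$ and $|Q|<|P_i|$, so $Q$ is not an ear of $H_{i-1}$. We may thus assume that $u$ is an internal vertex of $P_i$ and that $v\in V(H_{i-1})\setminus V(P_i)$. Now $P_i\cup Q$ consists of three paths from $u$ to three distinct vertices $x<y<z$ of $H_{i-1}$, of lengths $\alpha,\beta,\gamma$, respectively. Any two of them form an ear of $H_{i-1}$. Since $P_i$ is a shortest ear, none of the three is longer than $Q$, so $\beta\in\{1,2\}$. But \eqref{eq:pot} gives $(\alpha+\beta)+(\beta+\gamma)\equiv\alpha+\gamma$, that is, $\beta\equiv 0$, a contradiction.
\end{proof}

We will mostly use Lemma \ref{lem:rigid} in the following form.

\begin{lemma}\label{lem:piece}
Let $G$ be a $2$-connected graph without $4$-cycles. Let $K\subseteq V(G)$ induce a connected subgraph, and let $N(K)$ be partitioned into nonempty sets $S$ and $T$. Suppose that\\
\indent $(a)$ all paths from $S$ to $T$ through $K$ have the same length modulo $3$, the least being $d$;\\
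\indent $(b)$ no path of length $4$ through $K$ has both ends in $S$ or both ends in $T$;\\
\indent $(c)$ at most one vertex of $K$ has neighbours in both $S$ and $T$.\\
Then $\eps(K)\leqslant 2m_S(K)+2m_T(K)+3-d$.
\end{lemma}

\begin{proof}
Form $H$ from $G[K]$ by adding a vertex $s$ joined to the vertices with a neighbour in $S$, and a vertex $t$ joined to those with a neighbour in $T$. Then $\rho(K)=e(H)+m_S(K)+m_T(K)$. The graph $H+st$ is 2-connected, because $G[K]$ is connected and, for each $x\in K$, every component of $G[K]-x$ has a neighbour in $S\cup T$. A 4-cycle of $H$ containing both $s$ and $t$ would violate $(c)$. Any other 4-cycle of $H$ would violate $(b)$ or give a 4-cycle of $G$. By $(a)$, Lemma \ref{lem:rigid} applies to $H$ and gives $2e(H)\leqslant 3|K|+3-d$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The theorem follows by a routine induction from the next lemma.

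\begin{lemma}\label{lem:key}
Let $G$ be a $2$-connected $n$-vertex graph without $(1\bmod 3)$-cycles, in which every nonempty proper subset of $V(G)$ has positive excess. If $2e(G)>3(n-1)$, then $n\geqslant 10$ and $2e(G)\leqslant 3n$.
\end{lemma}

\begin{proof}
If all cycles of $G$ have length congruent to 2, take any edge $st$. Every $(s,t)$-path in $G-st$ has length congruent to 1, and hence at least 4. Lemma \ref{lem:rigid} gives $2e(G)\leqslant 3n-5$, a contradiction.

So let $C$ be a shortest $(0\bmod 3)$-cycle of $G$. From now on, ears are ears of $C$. The cycle $C$ has no chord, since a chord would be bichromatic and would form a shorter $(0\bmod 3)$-cycle with one of its two arcs. We write $m(U)$ for $m_{V(C)}(U)$. Our aim is to show that $\eps(K)\leqslant 2m(K)$ for every component $K$ of $G-C$.

\begin{claim}\label{cl:multi}
If a component $K$ of $G-C$ has neighbours of at least two colours, then $\eps(K)\leqslant 2m(K)$.
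\end{claim}

\begin{proof}
We may assume that $K$ has a neighbour of colour 0.

\medskip\noindent\textbf{Case 1.} No ear of length 4 through $K$ joins the colours 1 and 2.

Let $S$ be the set of neighbours of $K$ of colour 0, and let $T=N(K)\setminus S$. By Lemma \ref{lem:colour}(1) and the assumption of this case, the conditions of Lemma \ref{lem:piece} hold with $d\geqslant 4$. Hence $\eps(K)\leqslant 2m(K)-1$.

\medskip\noindent\textbf{Case 2.} There is an ear $c_1x_1yx_2c_2$ through $K$, where $c_i$ has colour $i$.

We show that $y$ cuts $K$ into three pieces, one for each colour; see Figure \ref{fig:split}. Let $R_0$ be any path from a vertex of colour 0 to $\{x_1,y,x_2\}$ whose internal vertices lie in $K\setminus\{x_1,y,x_2\}$. The union of $R_0$ and the ear consists of three paths from a common vertex to the three colours. Any two of them form a bichromatic ear, so each has length congruent to 2. Thus $R_0$ ends at $y$, and $|R_0|\equiv 2$.

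Fix one such $R_0$, and put $R_i=c_ix_iy$ for $i=1,2$. For $i=0,1,2$, let $L_i$ be the component of $G[K]-y$ through which $R_i$ goes. Since every choice of $R_0$ ends at $y$, the component $L_0$ contains neither $x_1$ nor $x_2$. Also $L_1\neq L_2$. Otherwise, an $(x_1,x_2)$-path $P$ in $L_1$ would give two bichromatic ears $c_1x_1Px_2c_2$ and $R_0yx_1Px_2c_2$, whose lengths differ by $|R_0|\not\equiv 0$.

Now let $W$ be any path from $y$ to $C$ with all internal vertices in $K$, and let $j$ be the colour of its end. It meets at most one of $L_0,L_1,L_2$, so it avoids $L_i$ for some $i\neq j$. Then $W\cup R_i$ is a bichromatic ear, and hence $|W|\equiv 2$. Moreover, $W$ goes through $L_j$; otherwise $W\cup R_j$ would be a monochromatic ear or a cycle of length congruent to 1.

As $G$ is 2-connected, every component of $G[K]-y$ has a neighbour on $C$. It follows that $K=\{y\}\cup L_0\cup L_1\cup L_2$, that $y$ has no neighbour on $C$, and that all neighbours of $L_j$ on $C$ have colour $j$. Apply Lemma \ref{lem:piece} to $L_j$ with $S=\{y\}$ and $T=N(L_j)\setminus\{y\}$. We have just verified $(a)$, and a failure of $(b)$ or $(c)$ would give a monochromatic ear or a cycle of length 4. Since $d\geqslant 2$, we get $\eps(L_j)\leqslant 2m(L_j)+1$. Therefore
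\[
\eps(K)=\eps(L_0)+\eps(L_1)+\eps(L_2)-3\leqslant 2m(K).\qedhere
\]
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.7]
\draw[fill=black] (0,0) circle (0.08);
\node[left] at (0,0) {$y$};
\foreach \j/\h in {0/1.5,1/0,2/-1.5}{
  \draw[dashed] (3.5,\h) ellipse (1.2 and 0.55);
  \node at (3.5,\h) {$L_{\j}$};
  \draw (0,0)--(2.3,\h);
  \draw (4.7,\h)--(6.5,\h+0.25);
  \draw (4.7,\h)--(6.5,\h-0.25);
  \draw (6.5,\h-0.45) rectangle (10.3,\h+0.45);
  \node at (8.4,\h) {colour $\j$ on $C$};
}
\end{tikzpicture}
\caption{The component $K$ in Case 2.}\label{fig:split}
\end{figure}

\begin{claim}\label{cl:two}
An ear of length congruent to $2$ goes through every component $K$ of $G-C$.
\end{claim}

\begin{proof}
If $K$ has neighbours of two colours, then $m(K)>0$ by Claim \ref{cl:multi}, since $\eps(K)>0$. So some vertex of $K$ is the middle of an ear of length 2. Otherwise, if the claim fails, every ear through $K$ has length divisible by 3 by Lemma \ref{lem:colour}(1). Split $N(K)$ arbitrarily into nonempty sets $S$ and $T$. Then $m_S(K)=m_T(K)=0$, and Lemma \ref{lem:piece} applies with $d\geqslant 3$. It gives $\eps(K)\leqslant 0$, a contradiction.
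\end{proof}

\begin{claim}\label{cl:mono}
If all neighbours of a component $K$ of $G-C$ have the same colour, then $\eps(K)<2m(K)$.
\end{claim}

\begin{proof}
Say this colour is 0. Take two consecutive vertices of $C$ with colours 1 and 2. Their excess is positive, so one of them has degree at least 3. As $C$ has no chord, $G-C$ has a component other than $K$. Let $Q$ be an ear through it with $|Q|\equiv 2$, given by Claim \ref{cl:two}.

By Claim \ref{cl:two} and Lemma \ref{lem:colour}(2), the colour of $Q$ is not 0, and $Q$ crosses an ear through $K$. So the two arcs of $C$ between the ends of $Q$ split $N(K)$ into nonempty sets $S$ and $T$. By Lemma \ref{lem:colour}, an ear through $K$ has length congruent to 2 if it joins $S$ to $T$, and to 0 otherwise. This gives conditions $(a)$ and $(b)$ of Lemma \ref{lem:piece}, and $m_S(K)=m_T(K)=0$. Condition $(c)$ holds by Lemma \ref{lem:colour}(2), because all ears through $K$ have the same colour. Hence $0<\eps(K)\leqslant 3-d$. Thus $d=2$, so $m(K)\geqslant 1$ and $\eps(K)=1$.
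\end{proof}

Let $Z$ be the set of vertices outside $C$ with at least two neighbours on $C$. Summing over the components $K$ of $G-C$, we obtain from Claims \ref{cl:multi} and \ref{cl:mono} that
\begin{equation}\label{eq:count}
-2\leqslant 2e(G)-3n=\sum_K\eps(K)-|C|\leqslant 2m(Z)-|C|.
\end{equation}
In particular, $Z\neq\emptyset$. By Lemma \ref{lem:colour}(1), the neighbours on $C$ of a vertex of $Z$ all have the same colour. So $|C|\geqslant 6$. If $|Z|=1$, then also $|C|\geqslant 3(m(Z)+1)$, contrary to \eqref{eq:count}. Thus $|Z|\geqslant 2$.

By Lemma \ref{lem:colour}(2), any two ears of length 2 with distinct middle vertices cross and have different colours. Hence $|Z|\leqslant 3$. Moreover, no vertex of $Z$ has three neighbours on $C$, since two of them would lie on the same side of the ear through another vertex of $Z$. So $m(Z)=|Z|\in\{2,3\}$, and \eqref{eq:count} gives $|C|=6$ and
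\begin{equation}\label{eq:final}
-2\leqslant 2e(G)-3n\leqslant 2|Z|-6\leqslant 0.
\end{equation}

It remains to exclude $n\leqslant 9$. The set $Z$ is independent, as an edge in $Z$ would lie on a bichromatic ear of length 3. So if $V(G)=V(C)\cup Z$, then $2e(G)-3n=|Z|-6\leqslant -3$, contrary to \eqref{eq:final}. The only other possibility is $n=9$ and $|Z|=2$. Then \eqref{eq:final} gives $2e(G)=25$, which is absurd.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Put $q(n)=\lfloor(n-1)/9\rfloor$. We have to show that an $n$-vertex graph $G$ without $(1\bmod 3)$-cycles satisfies
\[
2e(G)\leqslant 30q+3r=3(n-1+q(n)).
\]
Let $G$ be a counterexample with $n$ minimum. Clearly $n\geqslant 3$.

If $G$ is not 2-connected, then it is the union of two smaller graphs with exactly one common vertex. Their orders satisfy $(n_1-1)+(n_2-1)=n-1$, so $q(n_1)+q(n_2)\leqslant q(n)$. Adding the bounds for the two graphs gives the bound for $G$. Hence $G$ is 2-connected.

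If a nonempty proper subset $U$ of $V(G)$ has $\eps(U)\leqslant 0$, then
\[
2e(G)=2e(G-U)+2\rho(U)\leqslant 3(n-|U|-1+q(n))+3|U|=3(n-1+q(n)),
\]
a contradiction. So Lemma \ref{lem:key} applies to $G$. It gives $q(n)\geqslant 1$ and $2e(G)\leqslant 3n\leqslant 3(n-1+q(n))$, again a contradiction.
\end{proof}

\section{Extremal graphs and concluding remarks}\label{sec:ext}

As observed in \cite{BLPZ}, Theorem \ref{thm:main} is sharp for every $n$. Take $q$ Petersen graphs, $\lfloor r/2\rfloor$ triangles and, if $r$ is odd, one edge, and glue them at a common vertex. The resulting graph has $n$ vertices and $15q+\lfloor 3r/2\rfloor$ edges, and its cycle lengths lie in $\{3,5,6,8,9\}$.

The Petersen graph itself appears when equality holds in our count.

\begin{proof}[\bf Proof of Theorem \ref{thm:dean}]
Let $G$ be 2-connected, with minimum degree at least 3 and no $(1\bmod 3)$-cycles. For a nonempty proper subset $U$ of $V(G)$, the number $2\rho(U)$ is the degree sum of $U$ plus the number of edges leaving $U$. So $\eps(U)>0$, and Lemma \ref{lem:key} shows that $G$ is cubic.

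In the proof of that lemma we now have $|C|=6$ and $|Z|=3$, and $\eps(K)=2m(K)$ for every component $K$ of $G-C$. This equality can hold only in Case 2 of Claim \ref{cl:multi}, with $d=2$ for each of $L_0,L_1,L_2$. Thus $y$ has three neighbours that are adjacent to $C$. All six edges leaving $C$ end in $Z$, so these three neighbours form $Z$. Hence $G$ contains a hexagon, three vertices joined to its three pairs of opposite vertices, and a common neighbour of these three. This is a Petersen graph, and it is all of $G$ because $G$ is cubic and connected.
\end{proof}

Finally, Theorem \ref{thm:blocks} follows from Theorems \ref{thm:dean} and \ref{thm:main} by the argument of \cite{BLPZ}, which we include for completeness.

\begin{proof}[\bf Proof of Theorem \ref{thm:blocks}]
By Theorem \ref{thm:main}, $e(G)\leqslant 15q+\frac32r\leqslant\frac53(n-1)$, and equality forces $r=0$. A connected graph whose blocks are Petersen graphs attains equality. For the converse, suppose that equality holds and use induction on $n$. If $G$ is not 2-connected, then it is the union of two smaller graphs with exactly one common vertex. Both attain equality, and we are done by induction. If $G$ is 2-connected, note that by Theorem \ref{thm:main} the deletion of any vertex leaves at most $15(q-1)+12=e(G)-3$ edges. So $G$ has minimum degree at least 3, and it is the Petersen graph by Theorem \ref{thm:dean}.
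\end{proof}

\end{document}
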